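\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{assumption}[theorem]{\bf Assumption}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}
\begin{center}
{\Large\bf
Degenerate hyperbolic systems with a rough localized term \\[0.5ex]
and well-posedness for the inextensible hanging string \\[0.5ex]
at the scaling critical regularity
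}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iguchi and Takayama solved a degenerate hyperbolic system with a localized term in weighted Sobolev spaces $X^m$ with $m\geq2$, and used it to solve the equations of an inextensible hanging string for $m\geq4$. We first extend the linear theorem to all $m\geq1$, weaken the conditions on the localized term, and obtain an additional boundary regularity. For $m\geq2$ the coefficient of this term need only be as regular as the force. We then prove that the nonlinear problem is locally well-posed in the scaling critical space $X^3$. The data may be large, the uniqueness is unconditional, and the solution depends continuously on the data in $X^3$.
\end{abstract}

\section{Introduction}
Two problems are studied in this paper. The first one is
\begin{equation}\label{LS}
\begin{cases}
 \ddot{\bm u}=(A(s,t)\bm u')'+Q(s,t)\bm u'(1,t)+\bm f &\mbox{in}\quad (0,1)\times(0,T),\\
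 \bm u=\bm 0 &\mbox{on}\quad \{s=1\}\times(0,T),\\
 (\bm u,\dot{\bm u})|_{t=0}=(\bm u_0^\ini,\bm u_1^\ini) &\mbox{in}\quad (0,1),
\end{cases}
\end{equation}
where $\bm u$ takes values in $\mathbb R^N$, the matrix $A\simeq s\,\mathrm{Id}$ is symmetric, and a dot and a prime stand for $\dt$ and $\ds$. Iguchi and Takayama \cite[Theorem 2.3]{IT25} proved its well-posedness in weighted Sobolev spaces $X^m$ for $m\geq2$. They treated the localized term $Q\bm u'(1,t)$ as a principal term, by means of a modified energy and a regularization which produces boundary regularity.

We observe that this boundary regularity is present without any regularization. It is the hidden regularity known for the wave equation \cite{LLT} and for autonomous degenerate scalar equations \cite{ACL}. It reduces \eqref{LS} to an equation of Volterra type for $\bm u'(1,\cdot)$, which can be solved also in the energy space and with a rough $Q$.

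\medskip
The second problem, for whose sake \eqref{LS} was introduced, is the motion of an inextensible hanging string. The position $\bm x(s,t)\in\mathbb R^3$ satisfies
\begin{equation}\label{HS}
\begin{cases}
 \ddot{\bm x}-(\tau\bm x')'=\bm g,\quad |\bm x'|=1 &\mbox{in}\quad (0,1)\times(0,T),\\
 \bm x=\bm 0 &\mbox{on}\quad \{s=1\}\times(0,T),\\
 (\bm x,\dot{\bm x})|_{t=0}=(\bm x_0^\ini,\bm x_1^\ini) &\mbox{in}\quad (0,1),
\end{cases}
\end{equation}
where $\bm g$ is a constant vector, and the tension $\tau$ is determined at each time by
\begin{equation}\label{BVP}
 -\tau''+|\bm x''|^2\tau=|\dot{\bm x}'|^2,\qquad \tau(0,t)=0,\qquad \tau'(1,t)=-\bm g\cdot\bm x'(1,t).
\end{equation}
After the work of Reeken \cite{Reeken} on an infinite string, Preston \cite{Preston} solved this problem in $X^4$ for $\bm g=\bm 0$. Under the stability condition $\tau\gtrsim s$, Iguchi and Takayama obtained a priori estimates for $m\geq4$ in \cite{IT24}, noted in \cite[Remark 2.9]{IT25} that their linear theory gives solutions for $m\geq6$, and proved the well-posedness for $m\geq4$ in \cite{ITwp}. For a closed string, where the equation does not degenerate, they reached $H^3$ in \cite{ITcl}. To our knowledge, $m=4$ is the lowest index known for the hanging string.

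We prove the well-posedness for $m=3$. The equations are invariant under the scaling $(\bm x,\tau)\mapsto\lambda^{-1}(\bm x,\tau)(\lambda s,\lambda^{1/2}t)$ about the free end, which multiplies $\|s^{m/2}\ds^m\bm x\|_{L^2}^2$ by $\lambda^{m-3}$. Thus $m=3$ is the critical index. At this regularity the string may wind infinitely many times at its free end.

\medskip
The main difficulty is that the usual energy method requires $\dot\tau/\tau\in L^1(0,T;L^\infty)$, whereas the $X^3$ norm does not bound $\dot\tau/\tau$. We use instead a space-time $L^2$ bound. In the variable $r=2\sqrt s$ the tangent $\bm x'$ solves a radial equation of wave map type in four dimensions. We write it in a parallel frame, as Burchard and Thomas \cite{BT} did for the elastica. An estimate of Morawetz type \cite{Morawetz} gives $\dot\tau/\tau\in L^2_{r,t}$. For a suitably weighted energy, $\dot\tau/\tau$ multiplies a null form. We bound this form in $L^2_{r,t}$ by pairing the balance laws of energy and momentum, which is the div-curl argument of Zhou \cite{Zhou} and Wang and Zhou \cite{WZ}. For the uniqueness we combine a local energy estimate with a logarithmic loss, in the spirit of Keel, Smith, and Sogge \cite{KSS}, with the argument of Yudovich \cite{Yudovich}. The fixed end is again handled by the hidden regularity. We do not use the linearized system of \cite{IT25}, so that its loss of two derivatives does not arise.

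\medskip
The paper is arranged as follows. Section \ref{sect:results} states the results and Section \ref{sect:ex1} proves those on \eqref{LS}. In Section \ref{sect:frame} we transform the equations of the string, and in Section \ref{sect:bvp} we estimate the tension. Section \ref{sect:EE} contains the critical energy estimate. The uniqueness is proved in Section \ref{sect:uniq}, and the existence and the continuous dependence in Section \ref{sect:ex2}.

\medskip
\noindent{\bf Notation}.\ Spatial norms are taken over $0<s<1$ up to Section \ref{sect:ex1}, and over $0<r<2$ afterwards. We abbreviate $L^p(0,T;B)$ to $L^p_tB$. Subscripts $r$ and $t$ on functions denote derivatives. We write $f\lesssim g$ for $f\leq Cg$, and $f\simeq g$ if also $g\lesssim f$.

\section{Main results}\label{sect:results}
We use the spaces $X^m$ of \cite{IT25}, whose norms are
\[
\|u\|_{X^{2k}}^2=\|u\|_{H^k}^2+\sum_{j=1}^k\|s^j\ds^{k+j}u\|_{L^2}^2,\qquad
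\|u\|_{X^{2k+1}}^2=\|u\|_{H^k}^2+\sum_{j=1}^{k+1}\|s^{j-\frac12}\ds^{k+j}u\|_{L^2}^2,
\]
and $\mathscr X_T^m=\bigcap_{j=0}^mC^j([0,T];X^{m-j})$. The forces belong to
\[
\mathscr F_T^1=L^1_tL^2,\qquad
\mathscr F_T^m=\{f\in\mathscr X_T^{m-2}\,;\,\dt^{m-1}f\in L^1_tL^2\}\quad(m\geq2).
\]
All these spaces carry their natural norms.

\begin{assumption}\label{ass}
The matrix $A$ is symmetric and $M_0^{-1}s\,\mathrm{Id}\leq A\leq M_0s\,\mathrm{Id}$.
\begin{enumerate}
\item[\rm(i)] If $m=1$, then $s^{-1}\dot A\in L^1_tL^\infty$, $A'\in L^1_tL^\infty(\frac12,1)$, and $Q\in L^2_tL^2$.
\item[\rm(ii)] If $m\geq2$, then $A'\in\mathscr X_T^{m-2}\cap C^0([0,T];X^2)\cap C^1([0,T];X^1)$, $\dot A'\in L^\infty_tL^\infty$, $\dt^2A'\in L^\infty_tX^1$, $\dt^{m-1}A'\in L^\infty_tL^2$, and $Q\in\mathscr F_T^m$.
\end{enumerate}
\end{assumption}

For $\bm u\in\mathscr X_T^1$ the equation in \eqref{LS} means that there is $\bm h\in L^2(0,T)$ such that
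\begin{equation}\label{weak}
\iint\bigl\{-\dot{\bm u}\cdot\dot{\bm\varphi}+A\bm u'\cdot\bm\varphi'-(Q\bm h+\bm f)\cdot\bm\varphi\bigr\}\dd s\dd t
=\int_0^TA(1,t)\bm h(t)\cdot\bm\varphi(1,t)\dd t
\end{equation}
for all $\bm\varphi\in C_0^\infty([0,1]\times(0,T))$. Test functions concentrating at $s=1$ show that $\bm h$ is determined by $\bm u$. We denote it by $\bm u'(1,\cdot)$, since it is the usual trace if $\bm u\in\mathscr X_T^2$. As in \cite[Section 4]{IT25}, the equation determines $\bm u_j^\ini=\dt^j\bm u|_{t=0}\in X^{m-j}$ from the data, and the data are called compatible if $\bm u_j^\ini(1)=\bm 0$ for $0\leq j\leq m-1$.

\begin{theorem}\label{Th1}
Let $m\geq1$ be an integer and $T>0$, and suppose Assumption \ref{ass}. For any compatible data $(\bm u_0^\ini,\bm u_1^\ini,\bm f)\in X^m\times X^{m-1}\times\mathscr F_T^m$, the problem \eqref{LS} has a unique solution $\bm u\in\mathscr X_T^m$. With $C$ independent of the data, it satisfies
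\begin{equation}\label{est1}
\|\bm u\|_{\mathscr X_T^m}+\|\bm u'(1,\cdot)\|_{H^{m-1}(0,T)}
\leq C\bigl(\|\bm u_0^\ini\|_{X^m}+\|\bm u_1^\ini\|_{X^{m-1}}+\|\bm f\|_{\mathscr F_T^m}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
For $m\geq2$ the conditions on $A$ are those of \cite[Theorem 2.3]{IT25}. That theorem requires in addition $s^{1/2}Q\in L^\infty_tL^\infty$, $Q\in\mathscr X_T^1$, and $\dt^{\max\{m-1,2\}}Q\in L^\infty_tL^2$, and it contains neither the case $m=1$ nor the boundary term in \eqref{est1}. We do not follow the dependence of $C$ on the coefficients as closely as is done there.
\end{remark}

The spatial regularity which we impose on $Q$ is necessary.

\begin{proposition}\label{prop:nec}
Let $m\geq2$, let $A$ be as in Assumption \ref{ass} (ii), and let $Q\in\mathscr F_T^2$. Suppose that for every smooth $\bm f$ vanishing near $t=0$ the solution with zero initial data belongs to $\mathscr X_T^m$. Then $Q\in\bigcap_{j=0}^{m-2}C^j((0,T];X^{m-2-j})$. In particular, for $Q=Q(s)\in L^2$ the conclusion of Theorem \ref{Th1} holds if and only if $Q\in X^{m-2}$.
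\end{proposition}

We turn to the string. Let $\tau_0^\ini$ be the solution of \eqref{BVP} for the initial data.

\begin{definition}
A pair $(\bm x_0^\ini,\bm x_1^\ini)\in X^3\times X^2$ is admissible if it satisfies the constraints $|\bm x_0^{\ini\prime}|=1$ and $\bm x_0^{\ini\prime}\cdot\bm x_1^{\ini\prime}=0$, and the compatibility conditions
$\bm x_0^\ini=\bm x_1^\ini=(\tau_0^\ini\bm x_0^{\ini\prime})'+\bm g=\bm 0$ at $s=1$.
\end{definition}

\begin{theorem}\label{Th2}
Let $(\bm x_0^\ini,\bm x_1^\ini)$ be admissible and $\tau_0^\ini(s)\geq2c_0s$ with $c_0>0$. Then there is $T>0$ such that \eqref{HS} and \eqref{BVP} have a unique solution in the class
\begin{equation}\label{class}
\bm x\in C^0([0,T];X^3)\cap C^1([0,T];X^2).
\end{equation}
It satisfies $c_0s\leq\tau\leq Cs$ and
\begin{equation}\label{Mor}
\int_0^T\!\!\int_0^1\bigl(s^{-\frac12}|\dot{\bm x}'|^2+s^{\frac12}|\bm x''|^2\bigr)\dd s\dd t<\infty.
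\end{equation}
The same $T$ serves for all admissible data in a neighborhood in $X^3\times X^2$, and on these data the solution map is continuous with values in the space \eqref{class}.
\end{theorem}

\begin{remark}
As usual for a critical problem, our $T$ depends on the profile of the data and not only on their norm. Below the critical index, the relation $\tau\simeq s$ can fail already at $t=0$. Indeed, $X^m$ consists of those $u$ for which $u(|z|^2)$ is in $H^m$ of the unit disc \cite{Takayama}, and this defines $X^m$ for real $m$. Let $\bm g\neq\bm 0$ and let $\bm e\perp\bm g$ be a unit vector. The data $\bm x_0^\ini=(1-s)\bm g/|\bm g|$, $\bm x_1^\ini=(\sqrt s-1)\bm e$ lie in $X^m\times X^{m-1}$ for all $m<3$ and satisfy the constraints and the compatibility conditions, but $\tau_0^\ini/s=|\bm g|+\frac14(1-\log s)$. We make no claim about weaker notions of solution for $m<3$.
\end{remark}

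\section{Existence of solutions I}\label{sect:ex1}
We use two results from \cite{IT25}. First, if $m\geq2$, $Q=O$, and $A$ is as in Assumption \ref{ass} (ii), then compatible data give a unique solution in $\mathscr X_T^m$, and the first term in \eqref{est1} obeys the stated bound on every interval $[0,t]$, uniformly in $t\leq T$ (Theorem 2.3 and Remark 2.4 there). Second, for such $A$ the map $u\mapsto(Au')'$ sends $\mathscr X_T^m$ to $\mathscr X_T^{m-2}$, and if $a(0)=0$, then
\begin{equation}\label{prod}
\|(au')'\|_{L^2}\lesssim\min\{\|a'\|_{L^\infty}\|u\|_{X^2},\|a'\|_{X^1}\|u\|_{X^3},\|a'\|_{L^2}\|u\|_{X^4}\}
\end{equation}
(Lemmas 3.8 and 3.9 there).

\begin{lemma}\label{lem:Q0}
Theorem \ref{Th1} holds for $Q=O$, and \eqref{est1} holds on every interval $[0,t]$ with a constant independent of $t\leq T$.
\end{lemma}

\begin{proof}
Let $m=1$. Suppose first that $A$ and the data are smooth and that the data vanish near $s=1$, so that the solution is smooth. The energy $E=\|\dot{\bm u}\|_{L^2}^2+(A\bm u',\bm u')_{L^2}$ satisfies
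\begin{equation}\label{en1}
|\dot E|\leq M_0\|s^{-1}\dot A\|_{L^\infty}E+2\|\bm f\|_{L^2}E^{\frac12}.
\end{equation}
For a smooth $\chi(s)$ supported in $(\frac34,1]$ with $\chi(1)=1$, integration by parts gives
\[
\ddt\int_0^12\chi\dot{\bm u}\cdot\bm u'\dd s
=(A\bm u'\cdot\bm u')|_{s=1}+\int_0^1\bigl\{(\chi A'-\chi'A)\bm u'\cdot\bm u'-\chi'|\dot{\bm u}|^2+2\chi\bm f\cdot\bm u'\bigr\}\dd s.
\]
These two relations imply \eqref{est1}. In general we approximate the data and mollify $A/s$ after even reflections. Weak limits of $\bm u$ and $(A\bm u')|_{s=1}$ give a weakly continuous solution of \eqref{weak} with the same bounds.

If the data vanish, we test the equation on $(0,t_1)$ with $\int_t^{t_1}\bm u$. For $\bm w(t)=\int_0^t\bm u$ we get
\[
\|s^{\frac12}\bm w'(t_1)\|_{L^2}^2\lesssim\int_0^{t_1}\|s^{-1}\dot A(t)\|_{L^\infty}\|s^{\frac12}(\bm w'(t_1)-\bm w'(t))\|_{L^2}^2\dd t,
\]
so that $\bm u=\bm 0$ on successive short intervals. By this uniqueness, the bound obtained by integrating \eqref{en1} holds from any initial time $t_0$ in both directions. Hence $\limsup_{t\to t_0}E(t)\leq E(t_0)$, and the weak continuity is strong.

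Let $m\geq2$. Only the trace has to be estimated. The function $\bm v=\dt^{m-1}\bm u\in\mathscr X_T^1$ solves the equation with the force $\dt^{m-1}\bm f+([\dt^{m-1},A]\bm u')'$. By \eqref{prod}, the commutator is bounded in $L^\infty_tL^2$ by $C\|\bm u\|_{\mathscr X_T^m}$. The case $m=1$ therefore bounds the trace $\bm h$ of $\bm v$ in $L^2$. Put $\bm w=\dt^{m-2}\bm u\in\mathscr X_T^2$. Comparing \eqref{weak} for $\bm w$ and the test function $-\dot{\bm\varphi}$ with \eqref{weak} for $\bm v$ and $\bm\varphi$, we find $\dt(A\bm w')=A\bm h+\dot A\bm w'$ at $s=1$. Thus $\dt^{m-1}(\bm u'(1,t))=\bm h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $\mathscr H$ be the affine space of all $\bm h\in H^{m-1}(0,T)$ with $\dt^j\bm h(0)=(\bm u_j^\ini)'(1)$ for $0\leq j\leq m-2$. For $\bm h\in\mathscr H$ the force $\bm f+Q\bm h$ belongs to $\mathscr F_T^m$. The problem with this force and without the localized term has the same initial values $\bm u_j^\ini$. By Lemma \ref{lem:Q0} it has a solution $\bm u$, and $\mathcal T\bm h=\bm u'(1,\cdot)$ belongs to $\mathscr H$.

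If $\bm k=\bm h_1-\bm h_2$ with $\bm h_i\in\mathscr H$, then $|\dt^j\bm k(t)|\lesssim\int_0^t|\dt^{m-1}\bm k|$ for $j\leq m-2$. By Leibniz's rule,
\[
\|\dt^{m-1}(\mathcal T\bm h_1-\mathcal T\bm h_2)\|_{L^2(0,t)}\leq C\|Q\bm k\|_{\mathscr F_t^m}\leq\int_0^t\kappa|\dt^{m-1}\bm k|\dd t',
\]
where $\kappa(t)=C'(1+\|Q(t)\|_{L^2})\in L^2(0,T)$. Put $\Lambda(t)=16\int_0^t\kappa^2$ and
\[
\|\bm k\|_*=\sup_{0\leq t\leq T}\mathrm e^{-\Lambda(t)}\|\dt^{m-1}\bm k\|_{L^2(0,t)}.
\]
Divide $(0,t)$ at the points where $\Lambda=\Lambda(t)-j$, $j=1,2,\ldots$. By Schwarz's inequality, the above integral is at most $\frac14\sum_{j\geq0}\mathrm e^{\Lambda(t)-j}\|\bm k\|_*\leq\frac12\mathrm e^{\Lambda(t)}\|\bm k\|_*$. Thus $\mathcal T$ is a contraction, and its fixed point gives a solution. Starting the iteration from the Taylor polynomial in $\mathscr H$ (from $\bm 0$ if $m=1$), we obtain \eqref{est1}. The uniqueness follows from that of the fixed point for $m=1$, because (ii) implies (i) in Assumption \ref{ass}.
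\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Fix $t_0\in(0,T]$ and a smooth $\chi(t)$ vanishing near $0$ with $\chi(t_0)=1$. For each coordinate vector $\bm e_k$, the function $\chi(t)(s-1)\bm e_k$ solves \eqref{LS} with a force in $\mathscr F_T^2$. Approximate these forces in $\mathscr F_T^2$ by smooth $\bm f_k$ vanishing near $t=0$, and let $\bm u_k\in\mathscr X_T^m$ be the solutions. By \eqref{est1} with $m=2$, the matrix $H(t)=(\bm u_1'(1,t),\ldots,\bm u_N'(1,t))$ is invertible near $t_0$. It is of class $C^{m-2}$, and the columns $\ddot{\bm u}_k-(A\bm u_k')'-\bm f_k$ of $QH$ lie in $\mathscr X_T^{m-2}$. This proves the assertion.
\end{proof}

\section{Transformation of the equations of motion}\label{sect:frame}
Put $r=2\sqrt s\in(0,2)$, $\theta=\bm x'$, $a=\tau/s$, $\dv=\partial_r+\frac3r$, and $\Delta=\dv\partial_r$. For any $v$ we have $(sv)'=v+\frac r2v_r$ and $(sv)''=\Delta v$. Hence, with $\bm x=-\int_s^1\theta\dd s$, the equations and the boundary condition in \eqref{HS} are equivalent to
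\begin{equation}\label{theta}
\theta_{tt}=\Delta(a\theta),\qquad|\theta|=1,\qquad(a\theta+(a\theta)_r)|_{r=2}=-\bm g.
\end{equation}
We introduce Hilbert spaces $\sL$ and $\sH$ and two further quantities by
\begin{gather*}
\|U\|_\sL^2=\int_0^2|U|^2r^3\dd r,\qquad\|U\|_\sH^2=\|U_r\|_\sL^2+\|U/r\|_\sL^2,\\
K(U)=\int_0^2|U|^2\dd r,\qquad\|U\|_S=\|U\|_{L^\infty_t\sH}+\|U\|_{L^2_{r,t}}.
\end{gather*}
By Hardy's inequality, $\sH$ is the radial part of $H^1$ on a ball in $\mathbb R^4$. It is compactly embedded in $\sL$, and $C_0^\infty((0,2])$ is dense in it. For $\bm x$ vanishing at $s=1$, a change of variables gives
\[
\|\bm x\|_{X^3}+\|\dot{\bm x}\|_{X^2}\simeq\|\theta/r\|_\sL+\|(\theta_t,\theta_r)\|_\sH,
\]
and the inner integral in \eqref{Mor} equals $K((\theta_t,\theta_r))$. From $|U(r)|^2\leq\int_{r/2}^r(\frac2r|U|^2+2|U||U_r|)$ we get
\begin{equation}\label{calc}
r|U(r)|\lesssim\|U\|_\sH,\qquad r^{\frac32}|U(r)|^2\lesssim\|U\|_{L^2(r/2,r)}\|U\|_{\sH(r/2,r)},\qquad\||U|^3\|_\sL\lesssim K(U)\|U\|_\sH,
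\end{equation}
where the third inequality follows from the second. Integration by parts gives
\begin{equation}\label{div}
\|\dv q\|_\sL^2=\|q_r\|_\sL^2+3\|q/r\|_\sL^2+12|q(2)|^2\simeq\|q\|_\sH^2\qquad(q\in\sH).
\end{equation}

Complete $\theta(2,0)$ to a frame $O=(\theta,e_1,e_2)\in SO(3)$. Transport it along $r=2$ by $\dt e_j=-(\theta_t\cdot e_j)\theta$, and then in $r$ by $\partial_re_j=-(\theta_r\cdot e_j)\theta$. Then
\begin{equation}\label{frame}
O_r=O\begin{pmatrix}0&-q^{\rm T}\\q&0\end{pmatrix},\qquad
O_t=O\begin{pmatrix}0&-p^{\rm T}\\p&B\end{pmatrix},
\end{equation}
where $p,q\in\mathbb R^2$ and $B$ is skew-symmetric with $B(2,t)=0$. Put $U=(p,q)$ and $\Gamma=(\gamma,\beta)=-O(2,t)^{\rm T}\bm g\in\mathbb R\times\mathbb R^2$. We will solve the system
\begin{equation}\label{G}
\begin{cases}
 \mathcal L_aU:=(p_t-a\dv q,\ q_t-p_r)=F:=(2a_rq-Bp,\ -Bq),\\
 q(2,t)=\beta(t)/a(2,t),
\end{cases}
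\end{equation}
in which $B$, $\Gamma$, and the bounded function $a$ are determined by
\begin{gather}
B=\int_r^2(pq^{\rm T}-qp^{\rm T})\dd\rho,\qquad\dot\gamma=p(2,t)\cdot\beta,\qquad\dot\beta=-\gamma p(2,t),\label{BG}\\
-\Delta a+|q|^2a=|p|^2,\qquad(a+a_r)|_{r=2}=\gamma.\label{a}
\end{gather}

\begin{lemma}\label{lem:equiv}
Admissible data give initial values $U_0\in\sH$ and $\Gamma_0$ which satisfy the boundary condition in \eqref{G}. Once $O(2,0)$ is chosen, solutions in the class \eqref{class} correspond bijectively to solutions $U\in C^0([0,T];\sH)$ of \eqref{G}--\eqref{a} with these initial values. For data as well as for solutions, the correspondence is continuous in both directions, jointly with $O(2,0)$.
\end{lemma}

\begin{proof}
The identity $O_{rt}=O_{tr}$ is equivalent to $q_t-p_r=-Bq$ and $B_r=qp^{\rm T}-pq^{\rm T}$. From \eqref{frame} we obtain the equations for $\Gamma$ and
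\begin{gather*}
\theta_{tt}=O(-|p|^2,\ p_t+Bp),\qquad\Delta(a\theta)=O(\Delta a-a|q|^2,\ a\dv q+2a_rq),\\
a\theta+(a\theta)_r=O(a+a_r,\ aq).
\end{gather*}
Thus \eqref{theta} gives \eqref{G}--\eqref{a}, and \eqref{a} is \eqref{BVP}. These computations are valid because, in either formulation, the equations imply $U\in C^0_tH^1\cap C^1_tL^2$ away from $r=0$.

Conversely, given $U$, define $O$ by the second equation in \eqref{frame} on $r=2$ and then by the first one. The difference of the two sides of the second equation solves a homogeneous linear ordinary differential equation in $r$ and vanishes at $r=2$, hence everywhere. The first column of $O$ then solves \eqref{theta} with the prescribed data.

Finally, we have $\theta_t=O(0,p)$, $\theta_r=O(0,q)$, $\theta_{tr}=O(-p\cdot q,p_r)$, and $\theta_{rr}=O(-|q|^2,q_r)$. Multiplication is continuous from $\sH\times\sH$ to $\sL$ by \eqref{calc}. The frame depends continuously on either set of unknowns, locally uniformly in $r>0$. The statements on continuity follow by dominated convergence.
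\end{proof}

\section{Two-point boundary value problem}\label{sect:bvp}
Let $q\in\sH$ and $rh\in L^1$, and consider
\begin{equation}\label{nu}
-\Delta\nu+|q|^2\nu=h,\qquad(\nu+\nu_r)|_{r=2}=\alpha.
\end{equation}
For $s\nu$ this is a coercive problem of the form \eqref{BVP} in $H^1(0,1)$. By the maximum principle, its Green's function lies between $0$ and $\min\{s,\sigma\}$, which is the one for $q=0$. Therefore \eqref{nu} has a unique bounded solution, and
\begin{equation}\label{Green}
|\nu(r)|\leq|\alpha|+\mathcal G[h](r),\qquad\mathcal G[h](r)=\int_0^2\min\Bigl\{1,\frac{\rho^2}{r^2}\Bigr\}|h(\rho)|\rho\dd\rho.
\end{equation}
Let $\varphi$ be the solution for $h=0$ and $\alpha=1$, so that $|\varphi|\leq1$. Integration and Green's identity give
\begin{equation}\label{nur}
\nu_r=r^{-3}\int_0^r\rho^3\Delta\nu\dd\rho,\qquad\nu(2)=\varphi(2)\alpha+\frac18\int_0^2\varphi hr^3\dd r.
\end{equation}
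We write $[U]=r^{3/2}(|U_r|+|U|/r)$, so that $\|[U]\|_{L^2}\simeq\|U\|_\sH$. In the next two lemmas we suppose $\|U\|_\sH\leq M$ and $|\gamma|\leq M$, and define $a,B,F$ by the above formulas. The same applies to quantities with a tilde. The constants depend only on $M$, and \eqref{G} is not assumed to hold.

\begin{lemma}\label{lem:a}
We have
\begin{gather}
|a|+r|a_r|+r|B|+\|F\|_\sL\lesssim1,\qquad|a_r|+|B|+\|F\|_\sH\lesssim K(U),\label{a1}\\
[F]\lesssim(|a_r|+|B|)[U]+r^{\frac32}|U|^3,\label{a2}\\
|a-\tilde a|\lesssim|\gamma-\tilde\gamma|+\mathcal G\bigl[(|U|+|\tilde U|)|U-\tilde U|\bigr]\lesssim|\gamma-\tilde\gamma|+\|U-\tilde U\|_\sH.\label{a3}
\end{gather}
If $U$ and $\gamma$ are Lipschitz functions of $t$ with values in $\sL$ and $\mathbb R$, then for almost every $t$
\begin{gather}
\|a_t\|_{L^2}+\|r^{\frac12}a_t\|_{L^\infty}\lesssim|\dot\gamma|+K(U)^{\frac12}\|U_t\|_\sL,\label{a4}\\
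a_t(2,t)=\varphi(2)\dot\gamma+\frac14\int_0^2\varphi\,(p\cdot p_t-aq\cdot q_t)r^3\dd r.\label{a5}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $a$ comes from \eqref{Green}. Hence $|\Delta a|\lesssim|U|^2$, and the bounds for $a_r$ and $B$ follow from \eqref{nur} and \eqref{BG}. Since $|a_{rr}|+|B_r|\lesssim|U|^2+|a_r|/r$, we get \eqref{a2}, and then the bounds for $F$ by \eqref{calc}.

The difference $a-\tilde a$ solves \eqref{nu} with $\alpha=\gamma-\tilde\gamma$ and
\begin{equation}\label{hdiff}
h=|p|^2-|\tilde p|^2-\tilde a(|q|^2-|\tilde q|^2).
\end{equation}
This gives \eqref{a3}. For difference quotients in $t$, it gives \eqref{a5} by \eqref{nur}, and also $|a_t|\lesssim|\dot\gamma|+\mathcal G[|U||U_t|]$. The last term is the integral of $|U||U_t|\rho^{3/2}$, whose $L^1$ norm is at most $K(U)^{1/2}\|U_t\|_\sL$, against the kernel $k(r,\rho)=\rho^{-1/2}\min\{1,\rho^2/r^2\}$. Since $r^{1/2}k\leq1$ and $\int_0^\infty k^2\dd r=\frac43$, we obtain \eqref{a4}.
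\end{proof}

\begin{lemma}\label{lem:Lip}
If $\|U\|_{L^2_{r,t}},\|\tilde U\|_{L^2_{r,t}}\leq2\eta\leq2$, then
\[
\|F-\tilde F\|_{L^1_t\sH}\lesssim\eta\bigl(\|U-\tilde U\|_S+\|\gamma-\tilde\gamma\|_{L^\infty_t}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Ih$ denote $r^{-3}\int_0^r\rho^3h\dd\rho$ or $\int_r^2h\dd\rho$. As above, $\|(\mathcal Ih)U_3\|_\sH\lesssim\|h\|_{L^1}\|U_3\|_\sH+\|hU_3\|_\sL$. If $|h|\leq|U_1||U_2|$, then \eqref{calc} and H\"older's inequality give
\[
\|(\mathcal Ih)U_3\|_{L^1_t\sH}\lesssim\|U_1\|_{L^2_{r,t}}\|U_2\|_{L^2_{r,t}}\|U_3\|_{L^\infty_t\sH}+\prod_{j=1}^3\|U_j\|_{L^2_{r,t}}^{2/3}\|U_j\|_{L^\infty_t\sH}^{1/3}.
\]
The difference $F-\tilde F$ is a sum of such terms. In each of them either one $U_j$ is $U-\tilde U$, or $h$ has an extra factor $a-\tilde a$, which is bounded by \eqref{a3}.
\end{proof}

\section{Energy estimates}\label{sect:EE}
In this section $a$ is a given function with
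\begin{equation}\label{small}
c\leq a\leq c^{-1},\qquad\|a_r\|_{L^1_tL^\infty}+\|a_t\|_{L^2_{r,t}}+T^{\frac12}\leq\epsilon\leq1,
\end{equation}
and the constants depend only on $c$. Since $\mathcal L_a$ acts componentwise, we may take $p$ and $q$ scalar. Let $\mathscr R$ be the space of all $U\in W^{1,1}(0,T;\sH)$ with $p_r,\dv q\in L^\infty_t\sH$.

For $U\in\mathscr R$ put $F=(F_1,F_2)=\mathcal L_aU\in L^1_t\sH$ and
\[
V=r^{\frac32}p,\quad W=r^{\frac32}q,\quad\pi=r^{\frac32}\dv q,\quad\xi=V_r,\quad\zeta=r^{\frac32}p_r,\quad\omega^2=\tfrac34rp^2,\quad\mathcal N=a\pi^2-\xi^2.
\]
These functions satisfy
\begin{align*}
V_t&=a\pi+r^{\frac32}F_1,&\pi_t&=\xi_r-\tfrac34r^{-2}V+r^{\frac32}\dv F_2,\\
W_t&=\zeta+r^{\frac32}F_2,&\zeta_t&=a(W_{rr}-\tfrac{15}4r^{-2}W)+a_r\pi+r^{\frac32}\partial_rF_1.
\end{align*}
Define
\begin{gather*}
e=\tfrac12a^{-\frac12}(a\pi^2+\xi^2+\omega^2),\qquad\mu=\pi\xi,\qquad\sigma=\tfrac12(a\pi^2+\xi^2-\omega^2),\\
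\hat\mu=\zeta W_r,\qquad\hat\sigma=\tfrac12(aW_r^2+\zeta^2-\tfrac{15}4arq^2).
\end{gather*}
Direct differentiation gives the balance laws
\begin{align}
e_t&=(a^{\frac12}\mu)_r+R_0,\qquad R_0=\tfrac14a^{-\frac32}a_t(\mathcal N-\omega^2)+R_1,\label{law1}\\
\mu_t&=\sigma_r-\tfrac34p^2+R_2,\label{law2}\\
\hat\mu_t&=\hat\sigma_r-\tfrac{15}4aq^2+R_3,\label{law3}
\end{align}
where
\begin{equation}\label{R}
|R_1|+|R_2|+|R_3|\lesssim|a_r|[U]^2+[U][F].
\end{equation}
The weight $a^{-1/2}$ in $e$ is chosen so that $a_t$ multiplies the null form $\mathcal N$. The same form appears in the algebraic identity
\begin{equation}\label{det}
e\sigma-a^{\frac12}\mu^2=\tfrac14a^{-\frac12}(\mathcal N^2-\omega^4).
\end{equation}

\begin{proposition}\label{prop:EE}
There is $\epsilon_0=\epsilon_0(c)>0$ such that if \eqref{small} holds with $\epsilon\leq\epsilon_0$, then every $U\in\mathscr R$ satisfies
\[
\|U\|_S\lesssim d:=\|U(0)\|_\sH+\|\mathcal L_aU\|_{L^1_t\sH}+\|p_r(2,\cdot)\|_{L^2(0,T)}.
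\]
\end{proposition}

\begin{proof}
By \eqref{calc} we have $p_r,\dv q=O(1/r)$. Hence $p=O(\log\frac4r)$, $q=O(1)$, and $[U]=O(r^{1/2}\log\frac4r)$ uniformly in $t$. So all integrals below are finite, and no boundary terms arise at $r=0$. By \eqref{div}, $E=\int e\dd r\simeq\|U\|_\sH^2$. Put $X=\sup_tE+d^2$. Then \eqref{R} gives
\begin{equation}\label{R2}
\|(R_1,R_2,R_3)\|_{L^1_{r,t}}\lesssim\epsilon X+dX^{\frac12}\lesssim X.
\end{equation}

We first estimate $P=(a\pi^2+\xi^2)|_{r=2}$. Note that $\sigma|_{r=2}=\frac12P+O(E)$ and $|\hat\sigma|_{r=2}|\lesssim P+E$. Multiplying \eqref{law2} by $r$ and integrating over $(0,2)\times(0,T)$, we get $\int_0^TP\dd t\lesssim X$. Integrating \eqref{law2} and \eqref{law3} without a weight, we then get
\begin{equation}\label{Mor2}
\|U\|_{L^2_{r,t}}^2\lesssim X,\qquad\mbox{and hence}\qquad\iint\omega^4\dd r\dd t\leq\|rp\|_{L^\infty_{r,t}}^2\|p\|_{L^2_{r,t}}^2\lesssim X^2.
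\end{equation}

Next we estimate $\mathcal N$. Put $\mathcal E(r,t)=\int_0^re\dd\rho$. By \eqref{law1} and \eqref{law2},
\[
\ddt\int_0^2\mu\mathcal E\dd r+\int_0^2\bigl(e\sigma-a^{\frac12}\mu^2+\tfrac34p^2\mathcal E\bigr)\dd r
=E\sigma|_{r=2}+\int_0^2\Bigl(R_2\mathcal E+\mu\int_0^rR_0\dd\rho\Bigr)\dd r.
\]
In view of \eqref{det}, \eqref{R2}, and \eqref{Mor2}, integration in $t$ and the definition of $R_0$ give
\[
\|\mathcal N\|_{L^2_{r,t}}^2\lesssim X^2+X\|R_0\|_{L^1_{r,t}},\qquad
\|R_0\|_{L^1_{r,t}}\lesssim\epsilon\|\mathcal N\|_{L^2_{r,t}}+\epsilon X+dX^{\frac12}.
\]
Therefore $\|\mathcal N\|_{L^2_{r,t}}\lesssim X$ and $\|R_0\|_{L^1_{r,t}}\lesssim\epsilon X+dX^{1/2}$.

Finally, $|\xi(2,t)|\lesssim|p_r(2,t)|+E^{1/2}$, so that the boundary flux in \eqref{law1} satisfies
\[
\int_0^T|\mu(2,t)|\dd t\lesssim\|P\|_{L^1_t}^{\frac12}\bigl(d+T^{\frac12}X^{\frac12}\bigr)\lesssim dX^{\frac12}+\epsilon X.
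\]
Integrating \eqref{law1}, we obtain $X\lesssim d^2+dX^{1/2}+\epsilon X$. For small $\epsilon$ this means $X\lesssim d^2$, which together with \eqref{Mor2} proves the proposition.
\end{proof}

We now solve the linear problem
\begin{equation}\label{lin}
\mathcal L_aU=F,\qquad q(2,t)=b(t),\qquad U(0)=U_0.
\end{equation}
For $Z=(Z_1,Z_2)\in\mathscr R$, the extent to which $Z$ fails to solve it is measured by
\[
\delta(Z)=\|U_0-Z(0)\|_\sH+\|F-\mathcal L_aZ\|_{L^1_t\sH}+\|\dot b-\partial_rZ_1(2,\cdot)\|_{L^2(0,T)}.
\]

\begin{proposition}\label{prop:lin}
Assume \eqref{small} with $\epsilon\leq\epsilon_0$. Let $U_0=(p_0,q_0)\in\sH$, $F\in L^1_t\sH$, and $b\in H^1(0,T)$ satisfy $F_2(2,t)=0$ and $q_0(2)=b(0)$. Then \eqref{lin} has a unique solution $U\in L^\infty_t\sH$. It belongs to $C^0([0,T];\sH)$, and
\begin{equation}\label{star}
\|U-Z\|_S\lesssim\delta(Z)\quad\mbox{for all }Z\in\mathscr R,\qquad\inf_{Z\in\mathscr R}\delta(Z)=0.
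\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\delta(Z^n)\to0$ and $Z^n\to U$ in the sense of distributions. Proposition \ref{prop:EE}, applied to $Z^n-Z^k$ and $Z^n-Z$, then gives the continuity of $U$ and \eqref{star}. We construct such sequences.

\medskip\noindent{\bf Step 1.}
Let $b=0$ and let $U\in L^\infty_t\sH$ be any solution. The operator $\mathcal DU=(\dv q,p_r)$ with domain $\{U\in\sH\,;\,q(2)=0\}$ is skew-adjoint in $\sL$. Indeed, if $q,\dv q\in\sL$, then $q=r^{-3}\int_0^r\rho^3\dv q\dd\rho$, which is in $\sH$ by Hardy's inequality. For $0<\lambda\leq1$ put $J=(1-\lambda^2\mathcal D^2)^{-1}=\mathrm{diag}(J_1,J_2)$. It commutes with $\mathcal D$ and tends strongly to the identity on the domain of $\mathcal D$ as $\lambda\to0$. We have $JU\in\mathscr R$, $\partial_rJ_1p|_{r=2}=0$, and
\[
\mathcal L_aJU=JF+(\varrho,0),\qquad\varrho=J_1(az)-aJ_1z,\qquad z=\dv q.
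\]
The function $y=J_1z$ is characterized by $(y,\psi)_\sL+\lambda^2(y_r,\psi_r)_\sL=(z,\psi)_\sL$ for $\psi\in\sH$. Therefore $\|y\|_\sL+\lambda\|y_r\|_\sL\lesssim\|z\|_\sL$ and
\[
(\varrho,\psi)_\sL+\lambda^2(\varrho_r,\psi_r)_\sL=\lambda^2\{(a_ry_r,\psi)_\sL-(a_ry,\psi_r)_\sL\}.
\]
The choice $\psi=\varrho$ gives $\|\varrho\|_\sH\lesssim\|a_r\|_{L^\infty}\|z\|_\sL$. At almost every time, $\varrho\to0$ in $\sH$ if $z\in\sH$, and by density also if $z\in\sL$. Dominated convergence now yields $\delta(JU)\to0$. Thus \eqref{star} holds for every solution with $b=0$. By linearity this proves the uniqueness for any $b$.

\medskip\noindent{\bf Step 2.}
Let $b=0$. If $a$ is smooth, then $\mathrm{diag}(a,1)\mathcal D$ has a fixed domain and is skew-adjoint for an equivalent inner product depending smoothly on $t$. By Kato's theorem \cite{Kato} it generates an evolution operator which is strongly continuous on this domain, so that a solution exists. For general $a$ we mollify after even reflections, which preserves \eqref{small}. By Step 1 the corresponding solutions are bounded in $L^\infty_t\sH$, and a weak limit solves \eqref{lin}.

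\medskip\noindent{\bf Step 3.}
If $b$ is smooth, we subtract $\chi(r)((r-2)\dot b,b)\in\mathscr R$, where $\chi\in C_0^\infty((0,2])$ equals $1$ near $r=2$. This preserves the condition $F_2(2,t)=0$ and reduces the problem to $b=0$. For general $b$ we take smooth $b^n\to b$ in $H^1$ with $b^n(0)=b(0)$. By \eqref{star} the solutions converge in the norm $\|\cdot\|_S$, and the limit has the required properties.
\end{proof}

\section{Uniqueness of solutions}\label{sect:uniq}
We first show that \eqref{Mor} holds automatically.

\begin{lemma}\label{lem:auto}
Every solution in the class \eqref{class} with $\inf a>0$ satisfies $K(U)\in L^1(0,T)$.
\end{lemma}

\begin{proof}
Away from $r=0$, the function $a$ is Lipschitz in $r$ and $F$ is bounded in $H^1$. By mollification in $r$ and Friedrichs' commutator lemma, \eqref{law2} and \eqref{law3} hold in the sense of distributions. For $\delta>0$ and $0<r_0<2$ put
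\[
w=\min\{r/\delta,1\},\qquad K_\delta=\int_0^2w|U|^2\dd r,\qquad\kappa=\sup_t\|U(t)\|_{\sH(0,r_0)}.
\]
For each $\delta$ the function $K_\delta$ is bounded in $t$. Since $w$ increases and $w/r^3$ decreases, \eqref{nur} and \eqref{BG} give $w(|a_r|+|B|)\lesssim K_\delta$. By \eqref{calc}, $w^{1/2}r^{3/2}|U|^2\lesssim\kappa K_\delta^{1/2}$ on $(0,r_0)$. Hence \eqref{R} and \eqref{a2} imply
\[
\int_0^{r_0}w(|R_2|+|R_3|)\dd r\lesssim\kappa^2K_\delta,
\]
with a constant independent of $\delta$ and $r_0$.

Take a cut-off function $\chi\geq0$ equal to $1$ on $(0,r_0/2)$ and to $0$ on $(r_0,2)$. We test \eqref{law2} and \eqref{law3} with $\chi w$, which is allowed by approximating $w$ by $(w-\delta')_+$. Since $0\leq rw_r\leq w$, we have $w_r\sigma+\frac34w|p|^2\geq\frac38w|p|^2$ and $w_r\hat\sigma+\frac{15}4aw|q|^2\geq\frac{15}8aw|q|^2$. Therefore
\[
\int_0^TK_\delta\dd t\leq C(r_0)+C\kappa^2\int_0^TK_\delta\dd t,
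\]
where $C(r_0)$ does not depend on $\delta$. As $U\in C^0([0,T];\sH)$, we can fix $r_0$ so that $C\kappa^2\leq\frac12$. It remains to let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:uniq}
Let $\bm x$ and $\tilde{\bm x}$ be solutions in the class \eqref{class} with the same data, and let $\inf\tau/s>0$. Then $\bm x=\tilde{\bm x}$.
\end{proposition}

\begin{proof}
It suffices to prove this on a short time interval, since the argument can be restarted. By \eqref{a3} we may then assume $\inf\tilde a>0$. Put
\[
\phi=\theta-\tilde\theta,\quad\nu=a-\tilde a,\quad\bar\theta=\tfrac12(\theta+\tilde\theta),\quad\bar a=\tfrac12(a+\tilde a),\quad\Theta=|\partial\theta|+|\partial\tilde\theta|,
\]
where $\partial=(\dt,\partial_r)$. By Lemma \ref{lem:auto}, $k=\int\Theta^2\dd r$ is integrable in $t$. By \eqref{calc} and Lemma \ref{lem:a},
\begin{equation}\label{bg}
r\Theta+\|\Theta/r\|_\sL+\|\Delta\bar\theta\|_\sL\lesssim1,\qquad r^{\frac32}\Theta^2\lesssim k^{\frac12},\qquad|\partial\bar a|\lesssim1+k^{\frac12}r^{-\frac12}.
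\end{equation}
In this proof we put $\Phi=r^{3/2}\phi$, $\omega^2=\frac34r|\phi|^2$, and
\[
e=\tfrac12(|\Phi_t|^2+\bar a|\Phi_r|^2+\bar a\omega^2),\qquad Y=\int_0^2e\dd r,\qquad D=\int_0^2\frac er\dd r,\qquad\Lambda=Y^{\frac12}+k^{\frac12}D^{\frac12}.
\]
Note that $e\simeq r^3|\partial\phi|^2+r|\phi|^2\lesssim r$ and $r|\phi|\lesssim Y^{1/2}$.

We first estimate $\nu$. The function \eqref{hdiff} is $O(\Theta|\partial\phi|)$, and $\gamma-\tilde\gamma=-\bm g\cdot\phi(2,t)$. Since $\int\Theta|\partial\phi|r\dd r\lesssim k^{1/2}D^{1/2}$, it follows from \eqref{Green}, the equation for $\nu$, and \eqref{nur} that
\begin{equation}\label{nuest}
\|\nu\|_{L^\infty}+\int_0^2|\Delta\nu|r\dd r+\|r\nu_r\|_{L^\infty}\lesssim\Lambda,\qquad|\nu(2,t)|+|\nu_r(2,t)|\lesssim Y^{\frac12}.
\end{equation}
Because $a\theta-\tilde a\tilde\theta=\bar a\phi+\nu\bar\theta$, the boundary condition in \eqref{theta} then gives $|\Phi_r(2,t)|\lesssim Y^{1/2}$.

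The equation in \eqref{theta} gives
\[
\Phi_{tt}=\bar a\bigl(\Phi_{rr}-\tfrac34r^{-2}\Phi\bigr)+r^{\frac32}(G+\bar\theta\Delta\nu),\qquad
G=2\bar a_r\phi_r+\phi\Delta\bar a+\nu\Delta\bar\theta+2\nu_r\bar\theta_r.
\]
By \eqref{bg}, \eqref{nuest}, and $|\Delta\bar a|\lesssim\Theta^2$, we have $\|G\|_\sL\lesssim\Lambda$. For the remaining term we use the constraint. It gives $\bar\theta\cdot\phi=0$, so that $\bar\theta\cdot\partial\Phi=-r^{3/2}\partial\bar\theta\cdot\phi$ and
\[
\int_0^2r^{\frac32}|\Delta\nu||\bar\theta\cdot\partial\Phi|\dd r\leq\|r\Theta\|_{L^\infty}\|r\phi\|_{L^\infty}\int_0^2|\Delta\nu|r\dd r\lesssim\Lambda Y^{\frac12}.
\]
Also $\int|\partial\bar a|e\dd r\lesssim\Lambda Y^{1/2}$. Hence, with $\mu=\Phi_t\cdot\Phi_r$ and $\sigma=e-\bar a\omega^2$,
\[
e_t=(\bar a\mu)_r+R,\qquad\mu_t=\sigma_r-\bar a\omega^2/r+\hat R,\qquad\|(R,\hat R)\|_{L^1}\lesssim\Lambda Y^{\frac12}.
\]

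For an integer $n\geq1$ put $\psi_0=(r/2)^{1/n}$ and $\psi=\psi_0-r$. Then $|\psi|\leq1$, $\psi(2)=-1$, and
\[
(\partial_r\psi_0)\sigma+\psi_0\bar a\omega^2/r\geq\psi_0e/(nr).
\]
Fix $\kappa>0$, independent of $n$, so small that $\mathcal Y=Y+\kappa\int\psi\mu\dd r\simeq Y$. The boundary terms in $\dot{\mathcal Y}$ vanish at $r=0$, and at $r=2$ they are
\[
\bar a\mu-\kappa\sigma\leq C|\Phi_t|Y^{\frac12}-\tfrac\kappa2|\Phi_t|^2+CY\lesssim Y.
\]
Therefore
\[
\dot{\mathcal Y}+\frac\kappa n\int_0^2\psi_0\frac er\dd r\leq C\bigl(Y+k^{\frac12}D^{\frac12}Y^{\frac12}\bigr).
\]
Dividing the integral $D$ at $r=2^{1-n}$ and using $e\lesssim r$, we get $D\leq2\int\psi_0r^{-1}e\dd r+C2^{-n}$. Young's inequality now gives $\dot{\mathcal Y}\leq C(1+nk)\mathcal Y+C2^{-n}$ with $C$ independent of $n$. Since $\mathcal Y(0)=0$,
\[
Y(t)\lesssim2^{-n}\exp\Bigl(Cn\int_0^tk\dd t'\Bigr).
\]
Letting $n\to\infty$, we conclude that $Y(t)=0$ as long as $C\int_0^tk\dd t'<\log2$.
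\end{proof}

\section{Existence of solutions II}\label{sect:ex2}
We prove Theorem \ref{Th2}. By Lemma \ref{lem:equiv} and Proposition \ref{prop:uniq}, it remains to solve \eqref{G}--\eqref{a} and to prove the continuous dependence in $C^0([0,T];\sH)$. Let $(U_0^*,\Gamma_0^*)$ correspond to the given data and put $M=\|U_0^*\|_\sH+|\bm g|+2$. The constants below depend only on $M$ and $c_0$, unless indicated otherwise.

\medskip\noindent{\bf Step 1.}
We define a map on a compact convex set. Let $0<\eta\leq1$, and choose $Z_0\in C_0^\infty((0,2])$, independent of $t$, with $\|U_0^*-Z_0\|_\sH\leq\eta^2$. Consider any $(U_0,\Gamma_0)$ coming from admissible data with $\|U_0-U_0^*\|_\sH+|\Gamma_0-\Gamma_0^*|\leq\eta^2$, and put
\[
\mathscr K=\{U\,;\,\|U-Z_0\|_S\leq\eta,\ \|U_t\|_{L^\infty_t\sL}\leq M_1\}.
\]
Here $M_1=M_1(M)$ is an upper bound for $\|(a\dv q,p_r)\|_\sL+\|F\|_\sL$ when $\|(p,q)\|_\sH\leq M$ and $a,F$ obey the first bound in \eqref{a1}. The set $\mathscr K$ is convex and contains $Z_0$. It is compact in $C^0([0,T];\sL)$ by the Arzel\`a--Ascoli theorem. We will fix $\eta$ small, and then $T$ small depending on $\eta$ and $Z_0$.

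For $\bar U\in\mathscr K$ we have $\|\bar U(t)\|_\sH\leq M$ and, if $T$ is small, $\|\bar U\|_{L^2_{r,t}}\leq2\eta$. Define $\Gamma,a,B,F$ from $\bar U$ by \eqref{G}--\eqref{a} with $\Gamma(0)=\Gamma_0$, and put
\[
b(t)=q_0(2)+\frac{\beta(t)}{a(2,t)}-\frac{\beta(0)}{a(2,0)}.
\]
We have $|\Gamma|=|\bm g|$ and $|\dot\Gamma|\lesssim1$. By \eqref{a3}, $|a-\tau_0^\ini/s|\lesssim\eta+T$, so that $c_0\leq a\leq C$. By \eqref{a1}, \eqref{a4}, and \eqref{a5},
\[
\|a_r\|_{L^1_tL^\infty}+\|F\|_{L^1_t\sH}\lesssim\eta^2,\qquad\|a_t\|_{L^2_{r,t}}\lesssim\eta+T^{\frac12},\qquad|\dot b|\lesssim1.
\]
Moreover, $F_2(2,t)=0$ because $B(2,t)=0$. For small $\eta$ and $T$, Proposition \ref{prop:lin} gives a solution $U=\Psi(\bar U)$ of \eqref{lin}. Since $|a|+r|a_r|\lesssim1$, we have $\|\mathcal L_aZ_0\|_\sH\leq C(Z_0)$. Hence \eqref{star} yields
\[
\|U-Z_0\|_S\leq C\eta^2+C(Z_0)T^{\frac12}\leq\eta.
\]
The equation gives $\|U_t\|_\sL\leq M_1$. Thus $\Psi$ maps $\mathscr K$ into itself.

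\medskip\noindent{\bf Step 2.}
We find a fixed point. Let $\bar U^n\to\bar U$ in $\mathscr K$ for the topology of $C^0([0,T];\sL)$. By interpolation the convergence is locally uniform in $(0,2]\times[0,T]$. Hence $\Gamma^n\to\Gamma$ uniformly. By \eqref{BG}, the first inequality in \eqref{a3}, and \eqref{nur},
\begin{equation}\label{conv}
(a^n,a^n_r,B^n,F^n,b^n)\to(a,a_r,B,F,b)\quad\mbox{locally uniformly in }(0,2]\times[0,T].
\end{equation}
Every limit point of $\Psi(\bar U^n)$ in $\mathscr K$ therefore solves the linear problem for $\bar U$, and equals $\Psi(\bar U)$ by uniqueness. Thus $\Psi$ is continuous, and it has a fixed point $U$ by Schauder's theorem.

By Proposition \ref{prop:lin}, $U\in C^0([0,T];\sH)$. Since $U(0)=U_0$, the compatibility condition gives $b=\beta/a(2,\cdot)$, so that $U$ solves \eqref{G}--\eqref{a}. The bounds $c_0\leq a\leq C$ and $\|U\|_{L^2_{r,t}}\leq2\eta$ give the assertion on $\tau$ and \eqref{Mor}.

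\medskip\noindent{\bf Step 3.}
We prove the continuous dependence. Consider a convergent sequence of admissible data in the above neighborhood, and choose the frames $O^n(2,0)$ convergent. Then $U_0^n\to U_0$ in $\sH$ and $\Gamma_0^n\to\Gamma_0$. Let $U^n,U\in\mathscr K$ be the solutions. As in Step 2, every limit point of $U^n$ in $\mathscr K$ is a solution with the data $(U_0,\Gamma_0)$. By Proposition \ref{prop:uniq}, $U^n\to U$ in $C^0([0,T];\sL)$, and \eqref{conv} holds.

For each $t$ the equation shows that $U^n_t(t)\to U_t(t)$ weakly in $\sL$. The functions $\varphi^n$ in \eqref{a5} converge pointwise and boundedly by \eqref{Green}. Hence $\dot b^n\to\dot b$ pointwise and boundedly, and so in $L^2(0,T)$. Moreover, $a^n-a$ and $r(a^n-a)_r$ tend to zero pointwise and boundedly. Therefore $\mathcal L_{a^n}Z\to\mathcal L_aZ$ in $L^1_t\sH$ for every $Z\in\mathscr R$.

Apply \eqref{star} to $U^n$ and to $U$ with the same $Z$. With $\delta(Z)$ referring to the problem for $U$, Lemma \ref{lem:Lip} gives
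\[
\ell:=\limsup_{n\to\infty}\|U^n-U\|_S\leq C\delta(Z)+C\limsup_{n\to\infty}\|F^n-F\|_{L^1_t\sH}\leq C\delta(Z)+C\eta\ell.
\]
Here $\ell\leq2\eta$ is finite, and we may assume that $\eta$ was chosen with $C\eta\leq\frac12$. Since $\inf_Z\delta(Z)=0$, we obtain $\ell=0$. This finishes the proof of Theorem \ref{Th2}. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ACL} F. Alabau-Boussouira, P. Cannarsa, and G. Leugering, Control and stabilization of degenerate wave equations, SIAM J. Control Optim. {\bf 55} (2017), 2052--2087.
\bibitem{BT} A. Burchard and L. E. Thomas, On the Cauchy problem for a dynamical Euler's elastica, Comm. Partial Differential Equations {\bf 28} (2003), 271--300.
\bibitem{IT24} T. Iguchi and M. Takayama, A priori estimates for solutions to equations of motion of an inextensible hanging string, Math. Ann. {\bf 390} (2024), 1919--1971.
\bibitem{IT25} T. Iguchi and M. Takayama, Well-posedness of the initial boundary value problem for degenerate hyperbolic systems with a localized term and its application to the linearized system for the motion of an inextensible hanging string, Osaka J. Math. {\bf 62} (2025), 507--538; arXiv:2404.05292.
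\bibitem{ITwp} T. Iguchi and M. Takayama, Well-posedness of the initial boundary value problem for the motion of an inextensible hanging string, arXiv:2502.16904.
\bibitem{ITcl} T. Iguchi and M. Takayama, Non-stationary motion of an inextensible closed string, arXiv:2611.20814.
\bibitem{Kato} T. Kato, Linear evolution equations of ``hyperbolic'' type, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 17} (1970), 241--258.
\bibitem{KSS} M. Keel, H. F. Smith, and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. {\bf 87} (2002), 265--279.
\bibitem{LLT} I. Lasiecka, J.-L. Lions, and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl. {\bf 65} (1986), 149--192.
\bibitem{Morawetz} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London Ser. A {\bf 306} (1968), 291--296.
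\bibitem{Preston} S. C. Preston, The motion of whips and chains, J. Differential Equations {\bf 251} (2011), 504--550.
\bibitem{Reeken} M. Reeken, Classical solutions of the chain equation I, II, Math. Z. {\bf 165} (1979), 143--169; {\bf 166} (1979), 67--82.
\bibitem{Takayama} M. Takayama, Initial-boundary value problem for the degenerate hyperbolic equation of a hanging string, Osaka J. Math. {\bf 55} (2018), 547--565.
\bibitem{WZ} S. Wang and Y. Zhou, Global well-posedness for radial extremal hypersurface equation in $(1+3)$-dimensional Minkowski space-time in critical Sobolev space, arXiv:2212.08828.
\bibitem{Yudovich} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. {\bf 3} (1963), 1032--1066.
\bibitem{Zhou} Y. Zhou, 1+2 dimensional radially symmetric wave maps revisit, arXiv:2302.09954.
\end{thebibliography}

\end{document}
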